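\documentclass[aps,showpacs,preprintnumbers,amsmath,amssymb]{revtex4}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{{\bf Holographic superconductor models in the non-minimal derivative coupling theory beyond the homogeneous ansatz}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study St\"uckelberg holographic superconductors whose scalar field couples to the Einstein tensor. Working in the probe limit, we minimize the free energy over all spatially periodic configurations. For $m^2<0$ we prove that the critical temperature decreases strictly with the coupling $b$ for every St\"uckelberg function, and we give an explicit criterion for a continuous transition. We then prove that the usual homogeneous ansatz can give the wrong transition, because small charged droplets above the horizon lower the free energy first. This happens at $m^2L^2=-2$ for every $b\ge 1/2$ if the St\"uckelberg function is steep enough. It also happens in every non-quadratic model of the standard family when the effective mass is large. In that limit we find the exact equation of state, the ratio of the true critical temperature to the homogeneous one diverges, and translation invariance is broken at all temperatures below $T_c$.
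\end{abstract}

\maketitle

\section{Introduction}

The AdS/CFT correspondence \cite{ads} turns the thermodynamics of certain strongly coupled field theories into a problem about classical fields near a black hole. A charged scalar can condense outside a cold AdS black hole, and the hairy solution describes a superconductor \cite{Gubser,HHH}. Franco \textit{et al.} \cite{Franco} replaced the factor $\psi^2$ in the coupling to the gauge field by a function $\FF(\psi)$. Its shape controls the order of the transition and the critical exponents, which have since been obtained by expansions about the zero mode and by matching methods \cite{Aprile,Herzog,ChenWu,LiuLyu}.

Chen, Pan and Jing \cite{CPJ} added a kinetic coupling $b\,G^{\mu\nu}$ to these St\"uckelberg models. For sample parameters they found numerically that $b$ lowers the critical temperature and favors a second-order transition. For $\FF=\psi^2$ the coupling was studied further in \cite{Kuang,Wang}, with backreaction included in \cite{Wang}.

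All of these calculations assume that the condensate depends only on the radial coordinate. For $\FF=\psi^2$ the assumption is justified. Yu \cite{Yu} recently proved, by an identity of Brezis--Oswald type, that a nodeless condensate of the probe Abelian Higgs model is the global minimum of the free energy. That argument does not cover the non-convex models in which first-order transitions occur. Two sources of inhomogeneity are already known in related settings. One is phase separation between homogeneous phases at fixed charge \cite{Zhao}. The other is a linear instability at finite momentum, caused by the Einstein tensor of a charged black hole \cite{Alsup,Filios}.

The purpose of this paper is to determine the transition of the models of \cite{CPJ} without the homogeneous ansatz. We prove that $T_c$ decreases with $b$ for arbitrary $\FF$, and we show that the ansatz can fail for a third reason. At fixed chemical potential, and while the normal state is linearly stable, an array of small droplets can have lower free energy than every homogeneous state. The droplets are gauged Q-balls \cite{Qball}. They float where gravity balances the electric force, as do the small black holes of \cite{hover}. Our analysis borrows the scattering length of Kac and Luttinger \cite{Kac}, the homogenization of many small obstacles \cite{CM} and localization by sliding \cite{CLY}. The limiting problem is analogous to the obstacle problem for Ginzburg--Landau vortices \cite{SS}.

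The plan is as follows. In Sec.~II we set up the variational problem and study how the transition depends on $b$. In Sec.~III we construct the droplet states and apply them at the scalar mass used in \cite{CPJ}. In Sec.~IV we solve the limit of large effective mass. Sec.~V summarizes the results and their limitations.

\section{General holographic superconductor models without a symmetry ansatz}

The matter action of \cite{CPJ}, with no additional scalar potential, is
\begin{equation}
S=-\frac12\int d^4x\sqrt{-g}\Big\{\frac{F^2}{2}+m^2\psi^2+(g^{\mu\nu}+bG^{\mu\nu})\big[\partial_\mu\psi\partial_\nu\psi+\FF(\psi)(\partial_\mu p-A_\mu)(\partial_\nu p-A_\nu)\big]\Big\}.
\end{equation}
We take $\psi\ge0$ and allow any continuous $\FF\ge0$ with $\FF/\psi^2\to1$ as $\psi\to0$. The standard family is
\begin{equation}
\FF(\psi)=|\psi^2+c_\gamma\psi^\gamma+c_4\psi^4|,\qquad \gamma>2. \label{family}
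\end{equation}
We write $S_a=\sup_{0<\psi\le a}\FF(\psi)/\psi^2$. In units $L=r_H=1$ the background is
\begin{equation}
ds^2=-N^2dt^2+\frac{1}{z^2}\Big(\frac{dz^2}{f}+d\mathbf{x}^2\Big),\qquad f=1-z^3,\qquad N=\frac{\sqrt f}{z}.
\end{equation}
Restoring $r_H=4\pi T/3$, the physical chemical potential and charge density are $\hat\mu=\mu r_H$ and $\hat\rho=\rho r_H^2$. Since $G^{\mu\nu}=3g^{\mu\nu}$, the coupling enters through
\[
Z=1+3b>0,\qquad \kappa^2=m^2/Z>-9/4 .
\]

Fields are periodic in $\mathbf x$ on a square of arbitrary size. The symbol $\nabla$ refers to the spatial metric. The bracket $\langle\cdot\rangle$ is the integral with the spatial volume element $dz\,d^2x/(z^3\sqrt f)$, per unit boundary area. The scalar energy is $ZK/2$, where
\begin{equation}
K[\psi]=\langle N(|\nabla\psi|^2+\kappa^2\psi^2)\rangle .
\end{equation}
The source-free condition means that $\psi$ is a limit, in this norm, of Lipschitz functions vanishing near $z=0$. The positive supersolution $z^{3/2}$ gives the Hardy inequality
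\begin{equation}
\langle N|\nabla\psi|^2\rangle\ge\tfrac94\langle N\psi^2\rangle . \label{hardy}
\end{equation}

Put $V=Z\FF(\psi)$, and let $\mathbf D$ be the electric field, with mean flux $\rho$ through $z=0$. By Gauss's law, twice the energy equals
\begin{equation}
ZK[\psi]+\big\langle N\big(|\mathbf D|^2+(\dv\mathbf D)^2/V\big)\big\rangle \label{energy}
\end{equation}
plus non-negative terms from $\partial_t\psi$, the supercurrent and the magnetic field, which we can set to zero. Define the capacitance
\begin{equation}
C[V]=\min_\phi E_V[\phi],\qquad E_V[\phi]=\langle(|\nabla\phi|^2+V\phi^2)/N\rangle,\qquad \phi|_{z=0}=1,\quad \phi|_{z=1}=0 .
\end{equation}
For any such $\phi$ we have $\rho=-\langle\mathbf D\cdot\nabla\phi+\phi\dv\mathbf D\rangle$. By the Cauchy--Schwarz inequality, the second term of (\ref{energy}) is at least $\rho^2/C$. Equality holds for $\mathbf D\propto\nabla\phi/N$ with $\phi$ the minimizer. Thus twice the probe free energy and twice the grand potential are
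\begin{equation}
H(\rho)=\inf_\psi\Big(ZK+\frac{\rho^2}{C}\Big),\qquad
\Omega(\mu)=\inf_\psi\,(ZK-\mu^2C)=\inf_\rho\,[H(\rho)-2\mu\rho]. \label{HO}
\end{equation}
The infima include all periods. A subscript $h$ will mean that they are restricted to $\psi=\psi(z)$. The normal state has $\phi=\phi_0\equiv1-z$ and $C=1$.

One constant recurs throughout:
\begin{equation}
\mu_*^2=\min_z\frac{N^2}{\phi_0^2}=\min_z\frac{1+z+z^2}{z^2(1-z)}=13.5617\ldots
\end{equation}
The minimum is at the root $z_*=0.5747\ldots$ of $z^3+2z^2+2z=2$. Evaluating at $z=4/7$ gives $\mu_*^2\le13.5625$. Since $f(z/s)\le f(z)$ for $z\le s\le1$,
\begin{equation}
\phi_s\equiv(1-z/s)_+\le sN/\mu_*\qquad(0<s\le1). \label{phis}
\end{equation}
If $\Phi=\Phi(z)$ vanishes at the horizon and $u=1$ at $z=0$, integration by parts gives
\begin{equation}
E_V[\Phi u]=\int_0^1\Phi'^2dz+\langle Nz^4\Phi\Phi''(1-u^2)\rangle+\langle\Phi^2(|\nabla u|^2+Vu^2)/N\rangle . \label{id}
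\end{equation}
The choice $\Phi=\phi_s$, $u=(1-\psi/a)_+$ yields
\begin{equation}
C\le\frac1s+\frac{s^2}{\mu_*^2}\Big\langle N\Big(\frac{|\nabla\psi|^2}{a^2}+ZS_a\psi^2\Big)\Big\rangle . \label{basic}
\end{equation}

Let us check that (\ref{HO}) describes solutions. On a fixed torus, (\ref{basic}) with small $s$ shows that $K$ is bounded along a minimizing sequence. A subsequence $\psi_k$ converges to some $\psi$ weakly and almost everywhere. Let $\phi$ be the minimizer for $\psi$, so that $0\le\phi\le\phi_0$. Use $\phi\min\{1,(2-\psi_k/a)_+\}$ as a trial function for $\psi_k$. The cutoff raises the gradient term by at most $O(1/a)$. The potential term is $O(\epsilon^2)$ on $z<\epsilon$, and dominated convergence applies on $z>\epsilon$. Letting $\epsilon\to0$ and then $a\to\infty$ gives $\limsup C[V_k]\le C[V]$, so the minimum is attained in both ensembles.

Suppose that $\FF$ is $C^1$ with $|\FF'|\le{\rm const}\,(1+\FF)$, as holds in (\ref{family}) when there are no positive zeros. Then bounded, compactly supported variations of $\psi$ perturb $E_V$ by a relatively bounded form. Hence $C$ is differentiable, and the minimizer is a weak solution of the field equations.

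We now turn to the critical temperature. The normal state minimizes the grand potential exactly when $\mu\le\mu_c$, where
\begin{equation}
\mu_c^2=\inf_\psi\frac{ZK[\psi]}{C[Z\FF(\psi)]-1}. \label{muc}
\end{equation}
This is positive by (\ref{hardy}) and (\ref{basic}). Let $\mu_h$ be the same threshold among homogeneous fields. Small amplitudes give
\begin{equation}
\mu_c\le\mu_h\le\mu_0,\qquad \mu_0^2=\inf_\psi\frac{K[\psi]}{\langle\phi_0^2\psi^2/N\rangle},
\end{equation}
where $\mu_0$ is the onset of the linear instability.

At fixed charge the threshold is $\rho_c^2=\inf[ZK+ZK/(C-1)]\ge\mu_c^2$. In fact $\rho_c=\mu_c$. To see this, keep a block of $k\times k$ cells of a periodic $\psi$ inside a torus of $k^2\times k^2$ cells, and cut $\psi$ off in the adjacent cells. The minimizing potential satisfies $C-1=\langle V\phi\phi_0/N\rangle$. Removing $V$ outside the block raises $\phi$ by the maximum principle, and restoring the cutoff layer raises $C$. So $ZK/(C-1)$ increases by at most a factor $1+O(1/k)$, while $K$, which is an energy per area, tends to zero.

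Next let $m^2<0$. As a minimum of affine functions, $C[Z\FF]$ is concave in $Z$, and $C[0]=1$. Hence $(C-1)/Z$ is non-increasing in $Z$, whereas $K$ increases with $Z$. To see that (\ref{muc}) increases strictly, take a minimizing sequence at the larger of two couplings. Inequality (\ref{basic}) with $s=1$ and $a$ large, together with (\ref{hardy}), gives $K\le{\rm const}\,\langle N\psi^2\rangle$ along it. Passing to the smaller coupling therefore lowers $K$ by a fixed fraction. The same reasoning applies to $\mu_h$, and we have proved the following.

\medskip\noindent{\bf Result 1.} {\it For every $\FF$, the normal state ceases to be the equilibrium state below
\begin{equation}
T_c=\frac{3\hat\mu}{4\pi\mu_c}\quad\text{at fixed }\hat\mu,\qquad T_c=\frac{3}{4\pi}\sqrt{\hat\rho/\mu_c}\quad\text{at fixed }\hat\rho . \label{Tc}
\end{equation}
If $m^2<0$, then $\mu_c$ and $\mu_h$ increase strictly with $b$. Thus $T_c$ decreases strictly with $b$, whatever the order of the transition.}
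\medskip

In either ensemble the homogeneous transition temperature $T_h$ is at most (\ref{Tc}) with $\mu_h$ in place of $\mu_c$. So $\mu_c<\mu_h$ implies that translation invariance is broken in an interval of temperatures below $T_c$.

Let us now study the order of the transition. Write $\tilde\psi=\sqrt Z\psi$, and suppose that for some $w>0$
\begin{equation}
Z\FF(\psi)\le w^2\tan^2(\tilde\psi/w)\quad\text{for }\tilde\psi<\frac{\pi w}{2},\qquad
\frac{\mu_0^2}{\mu_*^2w^2}+\frac23\kappa_-^2<1, \label{crit}
\end{equation}
where $\kappa_-^2=\max(0,-\kappa^2)$. Define
\[
\theta=\min(\tilde\psi/w,\pi/2),\quad u=\cos\theta,\quad \chi=w\sin\theta,\quad \xi=w(1-\cos\theta)+\tilde\psi-w\theta .
\]
Then $|\nabla\tilde\psi|^2=|\nabla\chi|^2+|\nabla\xi|^2$, $w|\nabla u|\le|\nabla\xi|$, $Vu^2\le\chi^2$ and $\xi\ge\chi^2/2w$.

We also have $0\le\tilde\psi^2-\chi^2\le\frac32\xi^2$. For $\theta<\pi/2$ this reads $(\theta^2-4\sigma^2)/\sigma^4\le2$ with $\sigma=\sin(\theta/2)$. The left side increases with $\sigma$, because $\arcsin^2$ has positive Taylor coefficients, and it ends at $\pi^2-8$. For $\tau=\tilde\psi/w\ge\pi/2$ the bound follows from $(\tau-d)^2-(1-d^2)(\tau^2-1)=(d\tau-1)^2$, with $d=\pi/2-1$ and $1-d^2>2/3$.

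Using (\ref{id}) with $\Phi=\phi_0$, and (\ref{hardy}) for $\xi$, we get for $\mu\le\mu_*w$
\begin{equation}
ZK-\mu^2(C-1)\ge K[\chi]-\mu^2\langle\phi_0^2\chi^2/N\rangle+\frac94\Big(1-\frac{\mu^2}{\mu_*^2w^2}-\frac23\kappa_-^2\Big)\langle N\xi^2\rangle .
\end{equation}
The right side is non-negative for $\mu\le\mu_0$. Slightly above $\mu_0$ it is at least $-(\mu^2-\mu_0^2)\langle\phi_0^2\chi^2/N\rangle+\epsilon\langle N\chi^4\rangle$, with a fixed $\epsilon>0$. Since $\langle\phi_0^4/N^3\rangle$ is finite, this is bounded below by $-{\rm const}\,(\mu-\mu_0)^2$. Therefore $\Omega'$ has no jump at $\mu_0$.

\medskip\noindent{\bf Result 2.} {\it Under (\ref{crit}), $\mu_c=\mu_h=\mu_0$ and the transition is continuous.}
\medskip

For example, take $m^2=-2$ and $\FF=\psi^2+c_4\psi^4$ with $c_4>0$. Since $\tan^2\theta\ge\theta^2+\frac23\theta^4$, we may choose $w^2=2Z/3c_4$. The trial function $4z^3-3z^4$, with the negative mass term dropped, gives
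\[
\mu_0^2\le\frac{138/35}{\frac{11\sqrt3\pi}{2}+\frac{47}{2}\ln3-\frac{3341}{60}}<64 .
\]
So the transition is continuous and occurs at $\mu_0$ whenever $b\ge(1+22c_4)/9$.

In the other direction, functions $v$ vanishing at both ends satisfy $\int v'^2\ge\frac14\int v^2/[z^2(1-z)^2]\ge\frac14\int v^2/(z^2f)$. Taking $v=\phi_0-\phi$ and minimizing pointwise gives $C-1\ge\langle\phi_0^2V/[N(1+4V)]\rangle$. A small multiple of the zero mode then shows that $\mu_h<\mu_0$ if $b<(c_4-4)/12$. The dividing line in the $(c_4,b)$ plane is thus confined between two straight lines. The numerical values $b_c\simeq(c_4-1)/2$ of \cite{CPJ} lie between them.

\section{The charged droplets}

In this section we construct inhomogeneous trial states. For a bounded, compactly supported $V\ge0$ on flat $\mathbb R^3$, let
\begin{equation}
\capa[V]=\min_{g(\infty)=0}\int\big(|\nabla g|^2+V(1-g)^2\big)\,d^3y ,
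\end{equation}
which is $4\pi$ times the scattering length \cite{Kac}. The minimizer solves $-\Delta g=V(1-g)$, and $\capa[V]=\int V(1-g)$. If $V$ is supported in $|y|\le R$, then $0\le g\le\min(1,R/|y|)$. The functional $\capa$ is monotone, concave, subadditive and at most $\int V$.

We also need a family of potentials $\Phi_\lambda(z)$. A direct calculation gives
\begin{equation}
z^4NN''=\frac{8-16z^3-z^6}{4f}\in(0,2]\qquad(z\le z_*). \label{NN}
\end{equation}
For $\lambda\le\mu_*$ put $\Phi_\lambda=\lambda\phi_0$. For $\lambda>\mu_*$, let $\Phi_\lambda$ follow the tangent from $(0,\lambda)$ to the graph of $N$, which it touches at some $z_1<z_*$. Let it equal $N$ on $[z_1,z_*]$ and $\mu_*\phi_0$ beyond. Then $\Phi_\lambda$ is convex, $\Phi_\lambda\le N$, and $\Phi_\lambda''=0$ wherever $\Phi_\lambda<N$. Put
\begin{equation}
P(\lambda)=\int_0^1\Phi_\lambda'^2dz,\qquad \varrho(\lambda)=-\Phi_\lambda'(0)=\tfrac12P'(\lambda).
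\end{equation}
We have $P=\lambda^2$ for $\lambda\le\mu_*$ and $P>\lambda^2$ for $\lambda>\mu_*$. In the latter range
\begin{equation}
\lambda=\frac{4-z_1^3}{2z_1\sqrt{1-z_1^3}},\qquad \varrho=\frac{2+z_1^3}{2z_1^2\sqrt{1-z_1^3}},\qquad 0<z_1<z_* . \label{eos}
\end{equation}

Consider now a sequence of models, numbers $M>0$, and flat-space profiles $\psi$ supported in $|y|\le R$ with $R\to0$. Assume that
\begin{equation}
q\equiv\capa[Z\FF(\psi)]\ge{\rm const}\cdot R,\qquad Z\int(|\nabla\psi|^2+\kappa^2\psi^2)\,d^3y\le(1+o(1))M^2q . \label{hyp}
\end{equation}
The number $M$ is essentially the mass-to-charge ratio of a droplet of charge $Mq$.

Choose a step function $\bar D(z)$ with downward jumps $\sigma_j$ at finitely many depths $0<z_j<1$. On the unit torus, place a square lattice of $k_j^2$ droplets at depth $z_j$, with $k_j^2q\to\sigma_j$. Adjust the jumps to equal $k_j^2q$, keeping $\bar D(0)$ fixed. Use the coordinates $y=(\mathbf x/z_j,(z-z_j)/z_j\sqrt{f(z_j)})$ near the layer. Each droplet then sits at the center of a cube $Q$ of side $d=1/(k_jz_j)$, which is of order $\sqrt R$. On $Q$ the metric is Euclidean and $N=N(z_j)$, up to factors $1+O(d)$.

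The radial field with flux $\bar D$ has a sheet of charge $q$ in each cube, and we move this charge onto the droplet. Let $\zeta$ be a smooth cutoff in $Q$, equal to one on $|y|<d/4$. Then
\[
-\Delta(\zeta g)=V(1-g)-h,\qquad |h|\le{\rm const}\cdot R/d^3,\qquad \int h=q .
\]
Solve the Neumann problem in $Q$ for a field $\mathbf D'$ whose charge density is $h$ minus the sheet. By scaling, $\int_Q|\mathbf D'|^2=O(R^2/d)$. Add $\nabla(\zeta g)+\mathbf D'$ to the radial field in every cube, and multiply the total by $M$. We transplant these fields as flux densities, so the resulting charge density is exactly $MV(1-g)$.

On $Q$ the squared norms of $\mathbf D'$, $\nabla[(1-\zeta)g]$ and the radial field are all $O(R^{3/2})=o(q)$. Each cube therefore contributes $M^2N(z_j)q\,(1+o(1))$ to the electric part of (\ref{energy}). By (\ref{hyp}) it contributes at most the same amount to the scalar part. If $\kappa^2<0$, the mass term is negligible by the Poincar\'e inequality. Hence
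\begin{equation}
\limsup\frac{H(M\bar D(0))}{M^2}\le\int_0^1\bar D^2dz+2\sum_j\sigma_jN(z_j). \label{layers}
\end{equation}
Now let $\bar D$ approximate $-\Phi_\lambda'$. The right side tends to $P+2\int\Phi_\lambda\Phi_\lambda''\,dz=2\lambda\varrho-P$. From (\ref{HO}) we obtain the droplet bound
\begin{equation}
\limsup\frac{\Omega(M\lambda)}{M^2}\le-P(\lambda),\qquad \limsup\frac{\mu_c}{M}\le\mu_* . \label{drop}
\end{equation}

Let us apply it to light scalars. Fix $b$ and $m^2$ with $\kappa^2\ge-0.81$, and take
\begin{equation}
\FF=\psi^2+(\psi/a_0)^\gamma,\qquad Za_0^2\le10^{-3},\qquad\gamma\to\infty . \label{steep}
\end{equation}
For $a'>a_0$, $0<\delta<1$ and $r=1/\gamma$, use the profile $\psi=a'\min\{1,(r/|y|-\delta)_+/(1-\delta)\}$. On $|y|<r$ we have $r^2V\to\infty$, so $q\ge4\pi r(1-o(1))$. The scalar integral in (\ref{hyp}) is $4\pi rZa'^2(1+o(1))/(1-\delta)$. Letting $a'\to a_0$ and $\delta\to0$ in (\ref{drop}), we find
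\begin{equation}
\limsup_{\gamma\to\infty}\mu_c^2\le Za_0^2\mu_*^2 . \label{up3}
\end{equation}

We must compare this with all homogeneous fields. Fix $a<a_0$. Let $s$ be the first point where $\psi(z)=a$, with $s=1$ if there is none. The trial potential $\phi_s$ and (\ref{hardy}) give
\begin{equation}
C-1\le\frac{1-s}{s}+\frac{ZS_a}{1.44\,\mu_*^2}K .
\end{equation}
If $s<1$, then $a^2\le G(s)K$, where $G$ is the diagonal Green function of $K$ at $\kappa^2=-0.81$. With $t=z^3$ and $x=2/t-1$, that form is $\frac32\int_1^\infty[(x^2-1)\psi_x^2-0.09\,\psi^2]dx$. Hence
\[
G=\tfrac23P_{-0.1}(x)Q_{-0.1}(x)=\frac{\Gamma(0.9)^2}{3\Gamma(1.8)}\;t\;{}_2F_1(0.9,0.9;1.8;t)\;{}_2F_1(0.1,0.1;1;1-t),
\]
where $P_\nu$ and $Q_\nu$ are Legendre functions and $\Gamma(0.9)^2/\Gamma(1.8)<1.2261$.

The Taylor coefficients of the first hypergeometric function decrease. They begin $1$, $0.45$, $0.29009$, $0.21400$, $0.16953$. Its product with $1-t$ is therefore at most
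\[
p_1(t)=1-0.55t-0.159t^2-0.076t^3-0.044t^4 .
\]
The $k$th coefficient of the second function is at most $0.01/k$, so that function is at most $1-0.01\ln t\le t^{-0.01}$. It follows that
\[
\frac{1-z}{z}\,G(z)\le\frac{1.2261}{3}\,\frac{p_1(t)}{p_2(t)},\qquad p_2(t)=t^{0.01}(1+t^{-1/3}+t^{-2/3}).
\]
The function $p_2$ is convex on $(0,1]$, so $Y=p_2-5.55\,p_1$ has $Y''>1.75$. At $t=0.4$ we have $p_1=0.748570$, $p_2=4.160923$, $Y>0.0063$ and $|Y'|<0.036$. Thus $Y>0.0063-0.036^2/3.5>0$ everywhere, and $(1-z)G/z<1/13.579$. Consequently
\begin{equation}
\frac1{\mu_h^2}\le\frac{1}{13.579\,Za^2}+\frac{S_a}{1.44\,\mu_*^2}.
\end{equation}
Here $S_a\to1$ as $\gamma\to\infty$. Letting $a\to a_0$ and using (\ref{up3}), we get
\[
\limsup_{\gamma\to\infty}\frac{\mu_c^2}{\mu_h^2}\le\frac{13.5625}{13.579}+\frac{10^{-3}}{1.44}<1 .
\]

\medskip\noindent{\bf Result 3.} {\it Let $m^2/(1+3b)\ge-0.81$, which includes $m^2=-2$ with any $b\ge1/2$. In the models (\ref{steep}), $T_c>T_h$ for all sufficiently large $\gamma$, and the equilibrium state between these temperatures is inhomogeneous.}
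\medskip

Since this holds at fixed $\mu$, the new state is not a macroscopic mixture of homogeneous phases.

\section{The limit of large effective mass}

In this section $\FF$ is any fixed member of (\ref{family}) other than $\psi^2$. Then $\FF\sim c\psi^n$ as $\psi\to\infty$, for some $c>0$ and $n>2$. We let $\kappa\to\infty$ with $Z$ bounded above. This covers $m^2\to\infty$ at fixed $b$, and also $b\to-1/3$ at fixed $m^2>0$.

Define a constant depending only on $n$ by
\begin{equation}
M_n^2=\inf_{\eta\ge0}\frac{\int(|\nabla\eta|^2+\eta^2)\,d^3y}{\capa[\eta^n]}, \label{Mn}
\end{equation}
where $\eta$ is Lipschitz with compact support in $\mathbb R^3$. It is positive. Indeed, with $\nu=\min_{\eta>0}(\eta+\eta^{1-n/2})$, the trial function $g=\min(1,\eta/\nu)$ gives $M_n\ge\nu$. Set
\begin{equation}
B=\Big(\frac{m^2}{cZ^2}\Big)^{1/n},\qquad M=M_n\sqrt Z\,B,\qquad \psi=B\eta . \label{M}
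\end{equation}
Then $V=\kappa^2W(\eta)$ with $W(\eta)=\FF(B\eta)/cB^n$. As $B\to\infty$, we have $W\to\eta^n$ locally uniformly. For any fixed small $\delta>0$, eventually $W\le(1+\delta)\eta^n+\delta\eta^2$. The properties of $\capa$ then give, for every $\eta$,
\begin{equation}
\capa[W(\eta)]\le\frac{1+O(\delta)}{M_n^2}\int(|\nabla\eta|^2+\eta^2)\,d^3y . \label{flat}
\end{equation}

The upper bound on $\Omega$ is immediate. Take the profiles $B\eta(\kappa y)$ with $\eta$ nearly optimal in (\ref{Mn}). They satisfy (\ref{hyp}) with a ratio arbitrarily close to $M$, so (\ref{drop}) holds with $M$ given by (\ref{M}).

We next prove a matching lower bound for all configurations. We may assume that $\eta$ is Lipschitz and vanishes near $z=0$, because Fatou's lemma makes $C$ lower semicontinuous under such approximation. Choose $z_*<z_3<z_2<1$ so that $\mu_*^2\phi_0^2\le\delta N^2$ for $z\ge z_3$. Split $V=V_1+V_2$ into its parts on $z\le z_2$ and $z>z_2$.

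For the part near the horizon put $g_2=\min(1,\zeta\eta)$, where $\zeta(z)$ rises from $0$ at $z_3$ to $1$ at $z_2$. For large $\kappa$,
\begin{equation}
\langle N(|\nabla g_2|^2+V_2(1-g_2)^2)\rangle\le5K[\eta]. \label{g2}
\end{equation}
For the other part let $g_1$ minimize
\begin{equation}
J[g]=\langle N(|\nabla g|^2+g^2/\delta+V_1(1-g)^2)\rangle ,
\end{equation}
and call the minimum $J$. Then $0\le g_1\le1$. Testing its equation with $g_1$, and with $\min(1,g_1/\epsilon)$ as $\epsilon\to0$, gives
\begin{equation}
J=\langle NV_1(1-g_1)\rangle,\qquad\langle Ng_1\rangle\le\delta J . \label{J}
\end{equation}

To bound $J$ we localize it on the covering space. Put $\ell=\delta^{-2}$. Around a point $X$ within distance $\ell/\kappa$ of $\{z\le z_2\}$, take geodesic balls $\mathcal B\subset\mathcal B'\subset\mathcal B''$ of radii $\ell/\kappa$, $(1+\delta)\ell/\kappa$ and $\ell/(\delta\kappa)$. Away from the horizon the geometry and $|\nabla\ln N|$ are bounded. So, uniformly in $X$, these balls are Euclidean and $N$ is constant on them, up to factors $1+o(1)$.

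Let $g_X$ minimize the integral in $J$, with $V_1$ restricted to $\mathcal B$, among functions vanishing outside $\mathcal B''$. The maximum principle gives $g_X\le g_1$. Hence $\int_{\mathcal B}NV_1(1-g_1)\le\int_{\mathcal B}NV_1(1-g_X)$, and the right side equals the local minimum.

Pass to normal coordinates scaled by $\kappa$, and let $g$ be the flat minimizer for $U=W(\eta)1_{|y|\le\ell}$. Since $g\le\ell/|y|$, the function $(g-\delta)_+/(1-\delta)$ is admissible in the local problem. Its term $g^2/\delta$ is of relative order $\kappa^{-2}$ by the Poincar\'e inequality. The local minimum is therefore at most $(1+O(\delta))N(X)\capa[U]/\kappa$.

Now multiply $\eta$ by a cutoff that equals $1$ on $|y|\le\ell$, vanishes for $|y|\ge(1+\delta)\ell$ and has slope $1/(\delta\ell)=\delta$. Applying (\ref{flat}) to the product, and using the monotonicity of $\capa$, we find
\begin{equation}
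\int_{\mathcal B}NV_1(1-g_1)\le\frac{1+O(\delta)}{M_n^2}\int_{\mathcal B'}N(|\nabla\eta|^2+\kappa^2\eta^2).
\end{equation}
Integrate over $X$ in a period cell. The volumes of $\mathcal B$ and $\mathcal B'$ differ by a factor $1+O(\delta)$, so (\ref{J}) yields
\begin{equation}
J\le(1+O(\delta))K[\eta]/M_n^2 . \label{Jb}
\end{equation}

Insert $\Phi=\Phi_\lambda$ and $u=1-\max(g_1,g_2)$ in (\ref{id}). On the support of $\Phi_\lambda''$ we have $g_2=0$, so by (\ref{NN}) and (\ref{J}) the middle term is at most $4\delta J$. On the support of $g_2$ we have $\Phi_\lambda^2\le\delta N^2$, so by (\ref{g2}) the last term is at most $J+5\delta K[\eta]$. Thus, for every $\lambda$,
\[
\lambda^2C\le P(\lambda)+(1+O(\delta))K[\eta]/M_n^2 .
\]
Since $ZK[\psi]=M^2K[\eta]/M_n^2$, there is a number $M'=(1-O(\delta))M$ such that
\begin{equation}
\Omega(\mu)\ge-M'^2P(\mu/M')\qquad\text{for all }\mu . \label{low}
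\end{equation}
In particular $\mu_c\ge\mu_*M'$. Letting $\delta\to0$ after $\kappa\to\infty$, the bounds (\ref{drop}) and (\ref{low}) agree.

It remains to compare with the homogeneous states. Put $a=(\kappa/Z)^{1/n}$. There is a constant $C_0\ge1$ with $S_a\le C_0a^{n-2}$. Define
\begin{equation}
\mu_1^2=Z\kappa a^2/C_0,\qquad\text{so that}\qquad \mu_1^2S_a\le\kappa^2,\qquad \mu_1/M={\rm const}\cdot\kappa^{1/2-1/n}. \label{mu1}
\end{equation}
Given $\mu$, let $s_0=\min(1,\mu_1/\mu)$. Let $s$ be the first point of $(0,s_0)$ where $\psi(z)=a$, with $s=s_0$ if there is none. The trial potential $\phi_s$ and (\ref{phis}) give $\mu^2C\le\mu^2/s+ZK/\mu_*^2$.

If $s<s_0$, then
\[
K\ge\int_0^s2\kappa\,\frac{\sqrt f}{z^3}\,|\psi\psi'|\,dz\ge\frac{\kappa a^2\sqrt{f(s)}}{s^3}.
\]
With $\tau=s/s_0\ge s$ we have $\tau(1-\tau)\le\sqrt{f(\tau)}/\mu_*\le\sqrt{f(s)}/\mu_*$, and therefore
\[
\mu^2\Big(\frac1s-\frac1{s_0}\Big)=\frac{\mu^2s_0^2\,\tau^2(1-\tau)}{s^3}\le\frac{\mu_1^2\sqrt{f(s)}}{\mu_*s^3}\le\frac{ZK}{\mu_*}.
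\]
Because $\mu_*^{-1}+\mu_*^{-2}<1$, in both cases $ZK-\mu^2C\ge-\mu^2/s_0$. Hence $\mu_h\ge\mu_1$, and
\begin{equation}
\Omega_h(\mu)\ge-\mu^3/\mu_1\quad(\mu\ge\mu_1),\qquad H_h(\rho)\ge\mu_1^{1/2}\rho^{3/2}\quad(\rho\ge\mu_1). \label{hom}
\end{equation}
The second inequality follows from $H_h(\rho)\ge\Omega_h(\mu)+2\mu\rho$ at $\mu=\sqrt{\rho\mu_1}$.

For a droplet state valid down to $T=0$, use (\ref{layers}) with a single layer at $z=1/2$, and let the field vanish beyond its cubes. This state has $\rho=M(1+o(1))$ and energy at most ${\rm const}\cdot M^2$. Shrink it toward the boundary by a factor $t\ge1$, multiplying the flux density by $t^2$. If $f$ were $1$, this would multiply (\ref{energy}) by exactly $t^3$. All terms are positive and $1/2\le f\le1$ on the support, so the true energy obeys the same scaling up to a bounded factor. Thus, with $C_1$ independent of $\kappa$,
\begin{equation}
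H(\rho)\le C_1M^{1/2}\rho^{3/2}\quad(\rho\ge2M),\qquad \Omega(\mu)\le-\frac{\mu^3}{C_1^2M}\quad(\mu\ge2C_1M).
\end{equation}
Since $\mu_1/M\to\infty$, these bounds lie strictly below (\ref{hom}) whenever $\mu\ge\mu_1$ or $\rho\ge\mu_1$. Between $\mu_c$ and $\mu_1$ the best homogeneous state is the normal one, which is not the minimum by Result 1. We arrive at our main result.

\medskip\noindent{\bf Result 4.} {\it Let $\FF\ne\psi^2$ be any member of (\ref{family}), and let $\kappa\to\infty$ with $b$ bounded above. With $M$ given by (\ref{M}):

(i) $\mu_c/M\to\mu_*$, and $\Omega(M\lambda)/M^2\to-P(\lambda)$ for every $\lambda>0$.

(ii) At fixed charge density, $T_c/T_h\ge{\rm const}\cdot\kappa^{(n-2)/4n}\to\infty$.

(iii) For all sufficiently large $\kappa$, the equilibrium state breaks translation invariance at every temperature $0<T<T_c$, in both ensembles.}
\medskip

Because $\Omega$ is concave and $P$ is $C^1$, the derivatives in (i) converge too. So (\ref{eos}) is the exact limiting equation of state, with $\mu=M\lambda$ and $\rho=M\varrho$. It depends on the model only through $M$. The limiting charge density is continuous at $T_c$, even if the homogeneous transition is of first order. The susceptibility $d\varrho/d\lambda=1/z_1$ jumps there from $1$ to $1/z_*\simeq1.74$. At low temperature $\varrho\simeq\lambda^2/4$.

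Finally, consider $\FF=\psi^2+c_4\psi^4$ with $c_4>0$. Here $M=M_4(m^2/c_4)^{1/4}$ does not depend on $b$, and $M_4\ge\nu=2$. Using $V/\!\int V$ as a trial charge distribution gives
\[
\frac1{\capa[V]}\le\frac1{\int V}+\frac{1}{(\int V)^2}\iint\frac{V(y)V(y')}{4\pi|y-y'|}\,d^3y\,d^3y' .
\]
For $\eta=Ae^{-|y|^2/3}$, approximated by compactly supported functions, this yields $M_4^2\le\min_A(2^{5/2}/A^2+3A^2/2)=2^{5/4}\sqrt6$. Hence, for any fixed $m^2>0$ and $c_4>0$,
\begin{equation}
\lim_{b\to-1/3}\frac{T_c}{\sqrt{\hat\rho}}=\frac{3}{4\pi\sqrt{\mu_*M_4}}\Big(\frac{c_4}{m^2}\Big)^{1/8},\qquad 0.080<\frac{3}{4\pi\sqrt{\mu_*M_4}}<0.088 .
\end{equation}
In the same limit the homogeneous ansatz gives $T_h\to0$.

\section{Summary}

We have studied the St\"uckelberg holographic superconductors with derivative coupling to the Einstein tensor without assuming homogeneity. For $m^2<0$ the decrease of $T_c$ with $b$, found numerically in \cite{CPJ}, holds for every St\"uckelberg function. Condition (\ref{crit}) guarantees a continuous transition at the linear instability in a class of non-convex models.

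Outside that class the homogeneous transition can be pre-empted by an inhomogeneous one. We proved this at $m^2=-2$ and $b\ge1/2$ for steep functions, and at large effective mass for every non-quadratic member of the standard family. Combined with the result of \cite{Yu}, this leaves $\FF=\psi^2$ as the only member for which the homogeneous ansatz is valid at all masses. At large effective mass the thermodynamics is determined by the mass-to-charge ratio of a flat-space Q-ball, and no homogeneous superconducting state is the equilibrium state at any positive temperature.

The results concern the classical probe theory, with the probe limit taken first. We have not computed how large $\gamma$ or $\kappa$ must be, and we do not claim that the ansatz fails for the particular parameters plotted in \cite{CPJ}. Droplet arrays attain the limiting free energy, but the lattice structure of the exact minimizer is not determined. The order of the inhomogeneous transition at finite $\kappa$, the conductivity of the new phase and the effect of backreaction remain open.

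\end{document}
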